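\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A Universal Hull]{A Universal Hull with No Nontrivial Gleason Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact set $X$ in $\C^2$ is constructed such that $P(X)$ has no nontrivial Gleason parts and no nonzero bounded point derivations, and yet every separable uniform algebra can be recovered from $P(X)$ by averaging over the fibers of a Borel map. Consequently every weak-star closed unital subalgebra of $L^\infty$ of a standard probability space is the range of a conditional expectation on $P^\infty(\mu)$, for some measure $\mu$ on this one set. The corresponding statement for the uniform norm is false. There, Cole's root construction can always be carried out at the cost of one additional generator, and this cost cannot be avoided in general.
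\end{abstract}
\maketitle

\section{Introduction}

Stolzenberg \cite{Stol} discovered that the polynomial hull $\wh X$ of a compact set $X\subset\C^n$ can be larger than $X$ without containing an analytic disc. For abstract uniform algebras, Cole \cite{Cole} went much further. By adjoining square roots he embedded an \emph{arbitrary} uniform algebra in one with no nontrivial Gleason parts and no nonzero bounded point derivations, in such a way that averaging over fibers returns the original algebra. His algebras need not be finitely generated, so they need not come from hulls. Cole, Ghosh, and Izzo \cite{CGI} overcame this difficulty for a special starting algebra, due to Dales and Feinstein \cite{DF}, and obtained a nontrivial hull in $\C^3$ with neither parts nor derivations. Behind their theorem lies a general question: how much of the theory of abstract uniform algebras is already present in polynomial hulls? Our main result says that, as far as measures can detect, all of it is present in a single hull in $\C^2$.

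\begin{theorem}\label{main}
There is a compact set $X\subset\C^2$ with $\wh X\ne X$ such that $P(X)$ has no nontrivial Gleason parts and no nonzero bounded point derivations, and such that the following holds. For every uniform algebra $A$ on a compact metrizable space $K$, there are a Borel map $\pi:X\to K$ and a weak-star continuous family $(\mu_x)_{x\in K}$ of probability measures on $X$ with these properties:
\begin{itemize}
\item[(i)] $\mu_x$ is concentrated on $\pi^{-1}(x)$, for every $x\in K$;
\item[(ii)] for every $b\in P(X)$, the function $Tb:x\mapsto\int b\,d\mu_x$ belongs to $A$;
\item[(iii)] for every $a\in A$, there are polynomials $p_n$ with $\|p_n\|_X\le\|a\|$ such that $Tp_n\to a$ uniformly on $K$, and $p_n\to a\circ\pi$ almost everywhere with respect to every $\mu_x$.
\end{itemize}
\end{theorem}

Thus a hull whose points carry no analytic structure can carry, on its measures, the analytic structure of a ball of any dimension, of the infinite polydisc, or of any other separable uniform algebra.

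For a measure $\mu$ on $X$, let $P^\infty(\mu)$ be the weak-star closure of the polynomials in $L^\infty(\mu)$. In one variable these algebras were determined by Sarason \cite{Sarason}: each is the direct sum of an $L^\infty$ algebra and the algebra of bounded analytic functions on an open plane set. In two variables they are as complicated as possible. By a \emph{conditional expectation} we mean a unital projection of norm one onto a subalgebra that is a module map over that subalgebra.

\begin{corollary}\label{dual}
Let $X$ be the set in Theorem~\ref{main}, and let $\mathcal A$ be any weak-star closed unital subalgebra of $L^\infty$ of a standard probability space. Then there is a probability measure $\mu$ on $X$ such that $\mathcal A$ is isomorphic, isometrically and weak-star homeomorphically, to the range of a weak-star continuous conditional expectation on $P^\infty(\mu)$.
\end{corollary}

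One would like $\pi$ to be continuous and the convergence $p_n\to a\circ\pi$ to be uniform. Call a uniform algebra $B$ on $Y$ a \emph{Cole extension} of a uniform algebra $A$ on $K$ if there are a continuous map $\pi:Y\to K$ and a weak-star continuous family of probability measures $\mu_x$ on the fibers $\pi^{-1}(x)$ such that $A\circ\pi\subset B$ and $T(B)\subset A$, where again $Tb(x)=\int b\,d\mu_x$. This notion abstracts Cole's construction; compare \cite{Morley}. The next two theorems say how many generators such an extension needs.

\begin{theorem}\label{upper}
For every compact set $K\subset\C^n$ there is a compact set $Y\subset\C^{n+1}$ such that $P(Y)$ is a Cole extension of $P(K)$ with no nontrivial Gleason parts and no nonzero bounded point derivations. If $\wh K\neq K$, then $\wh Y\neq Y$.
\end{theorem}

\begin{theorem}\label{lower}
Let $K\subset\C^n$ and $Y\subset\C^k$ be compact. Suppose that $\wh K$ has an interior point and that $P(Y)$ is a Cole extension of $P(K)$. Then $k\ge n$, and if $k=n$, then $\wh Y$ has an interior point. The algebra of the infinite polydisc has no finitely generated Cole extension.
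\end{theorem}

So the number $n+1$ in Theorem~\ref{upper} is exact whenever $\wh K$ has interior. Also, the use of measures in Theorem~\ref{main} is unavoidable: no doubly generated algebra is a Cole extension of the algebra of the tridisc.

Taking $K$ to be a circle in Theorem~\ref{upper} lowers the dimension in \cite{CGI} from $3$ to $2$, though this is only a by-product here. The closest earlier result in $\C^2$ that we know is Izzo's doubly generated algebra with a one-point Gleason part off its Shilov boundary \cite{Izzo1}. Unlike the algebra in \cite{CGI}, the algebra of Theorem~\ref{main} does not have dense invertibles.

Several ingredients of the proofs come from earlier work. The root extensions and their averaging operators are Cole's. Towers of Riemann surfaces in which one root is adjoined at a time were used by Izzo \cite{Izzo2}. Placing a branched cover of a curve in a thin neighborhood of that curve is the idea of Wermer's example \cite{Wermer}; see also \cite{Dujardin}. Here it replaces the generator lemma of \cite{CGI}, which applies only to roots of invertible functions. That a highly ramified curve can imitate a domain of higher dimension is familiar from Cole's counterexample to the corona theorem \cite{Gamelin} and from the work of L\'arusson \cite{Larusson}. The main new step is to replace Cole's uniform averages by Riesz products, which can be made to depend holomorphically on infinitely many parameters while remaining mutually singular.

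Section~2 fixes notation and contains the lemma on generators. Section~3 gives the proofs of Theorem~\ref{main} and Corollary~\ref{dual}, and Section~4 those of Theorems~\ref{upper} and~\ref{lower}.

\section{Preliminaries}

We use the standard terminology of \cite{Stout}. All norms of functions are supremum norms unless another is indicated, and $\D$ is the open unit disc. For a compact set $X\subset\C^k$, the algebra $P(X)$ is the uniform closure of the polynomials on $X$, and its maximal ideal space is the polynomial hull $\wh X$. The maximal ideal space of a uniform algebra $B$ is denoted by $\M_B$. Two characters lie in the same \emph{Gleason part} if their distance in $B^*$ is less than $2$. A \emph{bounded point derivation} at a character $\chi$ is a functional $d\in B^*$ with $d(fg)=d(f)\chi(g)+\chi(f)d(g)$. We use one fact about these notions \cite[Lemma~1.1]{Cole} (see also \cite[Section~19]{Stout}):
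\begin{quote}
\emph{If the squares are dense in a uniform algebra, then all its Gleason parts are single points, and all its bounded point derivations are zero.}
\end{quote}

Let $B$ be a uniform algebra on $X$, let $g\in B$, and let $N\ge2$. Put
\[
\wt X=\{(x,w)\in X\times\C: w^N=g(x)\}.
\]
The projection $\wt X\to X$ is onto, so we may regard $B$ as a closed subalgebra of $C(\wt X)$. The uniform algebra $\wt B$ generated by $B$ and the coordinate $w$ is said to be obtained by \emph{adjoining an $N$-th root of $g$}. The sums $\sum_{l=0}^{N-1}b_lw^l$ with $b_l\in B$ are dense in $\wt B$.

A \emph{tower} is a sequence of uniform algebras $B_j$ on spaces $X_j$, $j\ge 0$, where $B_j$ is obtained by adjoining an $N_j$-th root $w_j$ of a function $g_j\in B_{j-1}$. Its \emph{limit} $B_\infty$ is the closure of $\bigcup B_j$ in $C(X_\infty)$, where $X_\infty$ is the inverse limit of the $X_j$. It is a uniform algebra on $X_\infty$.

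Suppose that a $k$-tuple $y=(y^1,\dots,y^k)$ generates a uniform algebra $B$ on $X$, with $k\geq 2$. Then $y$ identifies $B$ with $P(y(X))$, and the joint spectrum
\[
\sigma(y)=\{\chi(y):\chi\in\M_B\}
\]
is the polynomial hull of $y(X)$. If $G$ is holomorphic near $\sigma(y)$, then $G(y)\in B$ by the Oka--Weil theorem. We call such elements of $B$ \emph{holomorphic in $y$}.

We call the generating tuple $y$ \emph{smooth} if there is a function $F$, holomorphic near $\sigma(y)$, with $F=0$ and $dF\neq0$ at each point of $\sigma(y)$. An element $g\in B$ is \emph{transverse} for $y$ if $g=G(y)$ with $G$ holomorphic near $\sigma(y)$ and, for some such $F$,
\[
dF\wedge dG\ne0\quad\text{at each zero of $G$ in $\sigma(y)$}.
\]
Sard's theorem on the manifold $\{F=0\}$ shows that if $y$ is smooth and $h$ is holomorphic in $y$, then $h-c$ is transverse for almost every $c\in\C$.

\begin{lemma}\label{key}
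Let $y$ be a smooth generating $k$-tuple for $B$, let $g$ be transverse for $y$, and let $\wt B$ be obtained by adjoining an $N$-th root $w$ of $g$. Then $\wt B$ has smooth generating $k$-tuples $y'$ arbitrarily close to $y$ such that every element holomorphic in $y$ is holomorphic in $y'$.
\end{lemma}

\begin{proof}
Write $S=\sigma(y)$, and let $F$ and $G$ be as above. Let $V$ be the zero set of $F$ in a neighborhood of $S$ on which $dF\neq 0$ and $G$ is defined. The functions $(\partial F/\partial z_i)(y)$ have no common zero on $\M_B$, so they generate the unit ideal. Approximating the coefficients in a Bezout identity by polynomials in $y$, we obtain a polynomial vector field $\nu$ with $dF(\nu)\ne0$ on $S$. The map
\[
\Psi:V\times\C\to\C^k,\qquad \Psi(v,s)=v+s\nu(v),
\]
is injective on the compact set $S\times\{0\}$ and is locally biholomorphic at each point of that set. Hence it maps a neighborhood $O$ of $S\times\{0\}$ biholomorphically onto a neighborhood $U$ of $S$. Denote the inverse by $(r,s):U\to O$, and choose a compact polynomially convex neighborhood $L$ of $S$ contained in $U$.

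For $t>0$ put
\[
y'=y+tw\,\nu(y).
\]
Every character $\chi$ of $\wt B$ satisfies $\chi(y)\in S$ and $|\chi(w)|\le\|w\|$. So for all small $t$, and for all $\chi$, we have $(\chi(y),t\chi(w))\in O$ and $\chi(y')\in L$, and therefore
\[
r(\chi(y'))=\chi(y),\qquad s(\chi(y'))=t\chi(w).
\]
By the Oka--Weil theorem, $r$ and $s$ are uniform limits of polynomials on $L$. Thus $y$ and $w$ are uniform limits of polynomials in $y'$, and $y'$ generates $\wt B$. Since $y=r(y')$ and $r(\sigma(y'))\subset S$, every element holomorphic in $y$ is holomorphic in $y'$.

The function $F'=s^N-t^N\,G\circ r$ is holomorphic on $U$ and vanishes on $\sigma(y')$. In the coordinates $(v,s)$,
\[
dF'=Ns^{N-1}ds-t^N\,d(G|V).
\]
This is nonzero where $s\ne0$. At a point of $\sigma(y')$ where $s=0$, we have $v\in S$ and $G(v)=0$, so $d(G|V)\ne0$ by transversality. Hence $y'$ is smooth.
\end{proof}

\begin{proposition}\label{tower}
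Let $B_0$ have a smooth generating $k$-tuple $y_0$. One can construct inductively a tower $(B_j)$, with smooth generating $k$-tuples $y_j$ supplied by Lemma~\ref{key}, whose limit $B_\infty$ is generated by $k$ functions and has dense squares. At each odd step $N_j=2$. At each even step, $N_j\geq 2$ and $g_j$ may be chosen at will, provided that $g_j$ is transverse for $y_{j-1}$.
\end{proposition}

\begin{proof}
Consider the pairs $(i,R)$, where $i\ge0$ and $R$ is a polynomial in $k$ variables with coefficients in $\mathbb Q(\sqrt{-1})$. List them as $(i_j,R_j)$, with $j$ odd, so that $i_j<j$ and each pair occurs infinitely often. At an odd step $j$, the function $R_j(y_{i_j})$ is holomorphic in $y_{j-1}$. Choose a constant $c$ with $|c|<1/j$ for which $g_j=R_j(y_{i_j})-c$ is transverse, and adjoin a square root of $g_j$. In $B_\infty$, each function $R(y_i)$ is then a limit of squares, and these functions are dense.

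It remains to say how close $y_{j+1}$ must be to $y_j$. Once $y_j$ has been chosen, $j\ge1$, take polynomial maps $P_{ij}:\C^k\to\C^k$ with
\[
\|P_{ij}(y_j)-y_i\|<1/j\qquad(0\le i\le j).
\]
Choose $0<\delta_j<1$ so that $|P_{ij}(v')-P_{ij}(v)|<1/j$ for these $i$ whenever $v\in\sigma(y_j)$ and $|v'-v|\le\delta_j$. Require that
\[
\|y_{j+1}-y_j\|\le2^{-j}\min\{\delta_1,\dots,\delta_j\}.
\]
Then $y_j$ converges to a $k$-tuple $y$ in $B_\infty$, and $\|y-y_j\|\le\delta_j$. Hence $\|P_{ij}(y)-y_i\|\le2/j$ for $j\ge \max\{i,1\}$. The closed algebra generated by $y$ therefore contains the entries of every $y_i$, and so it is $B_\infty$.
\end{proof}

\section{A Universal Hull with No Nontrivial Gleason Parts}

Here we prove Theorem~\ref{main} and Corollary~\ref{dual}. We first treat the infinite polydisc
\[
Q=\ol\D\times\ol\D\times\cdots,
\]
with coordinates $\zeta=(\zeta_1,\zeta_2,\dots)$. Let $P(Q)$ be the uniform closure of the polynomials on $Q$.

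\subsection*{The set}
Let $X_0$ be the unit circle, and let $B_0$ be the disc algebra on $X_0$, with coordinate function $z$. The generating pair $y_0=(z,0)$ is smooth. Apply Proposition~\ref{tower}, taking at each even step
\begin{equation}\label{even}
N_j=j+1,\qquad g_j=\frac{z-\lambda_j}{1-\ol{\lambda_j}z},\qquad |\lambda_j|\le j^{-2}.
\end{equation}
This is possible because $z$ is holomorphic in $y_{j-1}$, so that $z-\lambda_j$, and with it $g_j$, is transverse for almost every $\lambda_j\in\D$.

A generating pair for $B_\infty$ identifies $X_\infty$ with a compact set $X\subset\C^2$, and $B_\infty$ with $P(X)$. We make this identification from now on. Note that $z$ then denotes an element of $P(X)$ rather than a coordinate of $\C^2$. Since the squares are dense in $P(X)$, there are no nontrivial Gleason parts and no nonzero bounded point derivations.

\subsection*{The measures}
Assign to each even $j\geq 2$ a positive integer $i(j)$, in such a way that every positive integer is assigned infinitely often. For even $j$ we have $|g_j|=|w_j|=1$ on $X_j$. Put
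\[
u_j=1+\ol{\lambda_j}\,g_j\in B_0,\qquad h_j(t)=\sum_{k=1}^{j-1}\Bigl(1-\frac kj\Bigr)t^k,
\]
and define a weight on $X_j\times Q$ by
\[
\kappa_j=1+2\Bigl(1-\frac1j\Bigr)\Re\bigl[u_j\,h_j(\zeta_{i(j)}\ol{w_j})\bigr].
\]
For odd $j$ put $\kappa_j=1$.

These weights are nonnegative. Indeed, $1+2\Re h_j$ is the Fej\'er kernel on the circle, so it is nonnegative on $\ol\D$. Also $|h_j|\le j/2$ on $\ol\D$, and $|u_j-1|=|\lambda_j|$. Hence $\kappa_j\ge 1/j-j|\lambda_j|\ge0$ for even $j$.

Define $S_j:C(X_j\times Q)\to C(X_{j-1}\times Q)$ by
\[
(S_jf)(x,\zeta)=\frac1{N_j}\sum_{w^{N_j}=g_j(x)}f(x,w,\zeta)\,\kappa_j(x,w,\zeta),
\]
the roots being counted with multiplicity. This operator is positive, and it is linear over $C(X_{j-1}\times Q)$. Let $b=\sum_{l=0}^{N_j-1}b_lw_j^l$ with $b_l\in B_{j-1}$. If $j$ is odd, then $S_jb=b_0$. If $j$ is even, write $t=\zeta_{i(j)}$ and $c_k=(1-1/j)(1-k/j)$, so that
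\[
\kappa_j=1+\sum_{k=1}^{j-1}c_k\bigl(u_jt^k\,\ol{w_j}^{\,k}+\ol{u_j}\,\ol t^{\,k}w_j^k\bigr).
\]
The unweighted average of $w_j^l\,\ol{w_j}^{\,k}$ over a fiber is $1$ if $l=k$, and $0$ otherwise. That of $w_j^{l+k}$ is $g_j$ if $l+k=N_j$, and $0$ otherwise. Therefore
\begin{equation}\label{avg}
S_jb=b_0+\sum_{k=1}^{j-1}c_k\bigl(t^k\,u_jb_k+\ol t^{\,k}\,\ol{u_j}g_j\,b_{N_j-k}\bigr).
\end{equation}
In particular $S_j1=1$ for all $j$. The factor $u_j$ was chosen so that
\begin{equation}\label{kill}
\ol{u_j}g_j=g_j+\lambda_j=z\,\frac{1-|\lambda_j|^2}{1-\ol{\lambda_j}z}\in zB_0 .
\end{equation}

For $f\in C(X_j)$ put
\[
(Ef)(\zeta)=\frac1{2\pi}\int_0^{2\pi}(S_1\cdots S_jf)(e^{i\theta},\zeta)\,d\theta.
\]
This does not depend on $j$. It defines a positive unital map on the dense subalgebra $\bigcup C(X_j)$ of $C(X)$, and so it extends to a positive unital map $E:C(X)\to C(Q)$. Thus there is a weak-star continuous family of probability measures $\nu_\zeta$ on $X$ with $Ef(\zeta)=\int f\,d\nu_\zeta$. By construction,
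\begin{equation}\label{cond}
\int f(\cdot,\zeta)\,d\nu_\zeta=\int(S_jf)(\cdot,\zeta)\,d\nu_\zeta\qquad\bigl(f\in C(X_j\times Q)\bigr).
\end{equation}

\begin{lemma}\label{holo}
For every $b\in P(X)$, we have $Eb\in P(Q)$ and $E(zb)=0$.
\end{lemma}

\begin{proof}
By continuity it is enough to prove this for $b\in B_j$, and we use induction on $j$. For $b\in B_0$, the function $Eb$ is the constant $b(0)$, so both assertions hold. Assume them for $B_{j-1}$. By density we may suppose that $b=\sum b_lw_j^l$ with $b_l\in B_{j-1}$. If $j$ is odd, then $Eb=Eb_0$. If $j$ is even, integrate \eqref{avg} and use \eqref{cond}. By \eqref{kill} and the induction hypothesis, the terms containing $\ol t$ have integral zero. Hence
\[
Eb=Eb_0+\sum_{k=1}^{j-1}c_k\,\zeta_{i(j)}^k\,E(u_jb_k).
\]
In both cases $Eb\in P(Q)$. The same formulas, with $zb_l$ in place of $b_l$, give $E(zb)=0$.
\end{proof}

Since $E1=1$, the lemma shows that $z$ is not invertible in $P(X)$. As $|z|=1$ on $X$, it follows that $\wh X\neq X$.

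Next we show that the parameter $\zeta$ can be read off from a typical point of $X$. Fix $i$, let $j_1<j_2<\cdots$ be the even integers $j$ with $i(j)=i$, and put
\[
s_{i,L}=\frac1L\sum_{l=1}^Lw_{j_l}.
\]
These functions lie in the closed unit ball of $P(X)$.

\begin{lemma}\label{lln}
For all $i$, all $L$, and all $\zeta\in Q$,
\[
\|s_{i,L}-\zeta_i\|_{L^2(\nu_\zeta)}\le5/\sqrt L.
\]
\end{lemma}

\begin{proof}
Let $j$ be even with $i(j)=i$. Take $b=w_j$ in \eqref{avg}. Since $N_j-k\geq2$ for all $k$ in the sum, we get
\[
S_jw_j=(1-1/j)^2u_j\zeta_i,\qquad\text{and so}\qquad |S_jw_j-\zeta_i|\le3/j.
\]
The functions $d_j=w_j-S_jw_j$ satisfy $|d_j|\le2$. For $j'<j$ we have $S_j(d_j\ol{d_{j'}})=\ol{d_{j'}}\,S_jd_j=0$, so by \eqref{cond} they are orthogonal in $L^2(\nu_\zeta)$. Since $j_l\ge2l$,
\[
\|s_{i,L}-\zeta_i\|_{L^2(\nu_\zeta)}\le\frac2{\sqrt L}+\frac1L\sum_{l=1}^L\frac3{2l}\le\frac5{\sqrt L}.\qedhere
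\]
\end{proof}

By Lemma~\ref{lln}, the series $\sum_n\int|s_{i,n^2}-\zeta_i|^2\,d\nu_\zeta$ converges. Hence $s_{i,n^2}\to\zeta_i$ almost everywhere with respect to $\nu_\zeta$. Define a Borel map $\Pi:X\to Q$ by letting $\Pi_i=\lim_ns_{i,n^2}$ where this limit exists, and $\Pi_i=0$ elsewhere. Then
\begin{equation}\label{fiber}
\nu_\zeta\bigl(\Pi^{-1}(\zeta)\bigr)=1\qquad\text{for every }\zeta\in Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a uniform algebra on a compact metrizable space $K$. Choose a sequence $(a_i)$ dense in the closed unit ball of $A$. Then $\alpha=(a_1,a_2,\dots)$ is a homeomorphism of $K$ onto a closed subset of $Q$. Put $\mu_x=\nu_{\alpha(x)}$. Let $\pi=\alpha^{-1}\circ\Pi$ on the Borel set $\Pi^{-1}(\alpha(K))$, and let $\pi$ be constant on the complement of that set.

Property (i) follows from \eqref{fiber}. For $b\in P(X)$, Lemma~\ref{holo} shows that $Tb=(Eb)\circ\alpha$ is a uniform limit of polynomials in the $a_i$. This gives (ii).

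For (iii) we may assume that $\|a\|=1$. For each $n$, choose an index $i_n$ with $\|a_{i_n}-a\|\le1/n$, and a polynomial $p_n$ with $\|p_n\|_X\le1$ and $\|p_n-s_{i_n,n^2}\|_X\le1/n$. By Lemma~\ref{lln},
\[
\|p_n-a(x)\|_{L^2(\mu_x)}\le7/n\qquad(x\in K).
\]
Hence $\|Tp_n-a\|\le7/n$. The squares of these bounds are summable, so $p_n\to a(x)$ almost everywhere with respect to $\mu_x$. By (i), $a\circ\pi=a(x)$ almost everywhere with respect to $\mu_x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dual}]
The unit ball of $\mathcal A$ is weak-star compact and metrizable, so $\mathcal A$ contains a weak-star dense, norm-closed, separable unital subalgebra $A$. Let $K$ be the character space of the $C^*$-algebra generated by $A$. Then $K$ is metrizable and $A$ is a uniform algebra on $K$. The given probability measure induces a measure $m$ on $K$, and $\mathcal A$ is identified with the weak-star closure of $A$ in $L^\infty(m)$.

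Take $\pi$ and $(\mu_x)$ from Theorem~\ref{main}, and put $\mu=\int\mu_x\,dm(x)$. By (i), $\pi$ carries $\mu$ to $m$. So $Jf=f\circ\pi$ is an isometric, weak-star continuous homomorphism of $L^\infty(m)$ into $L^\infty(\mu)$. Again by (i), the formula $Tf(x)=\int f\,d\mu_x$ gives the probabilistic conditional expectation $T:L^\infty(\mu)\to L^\infty(m)$. It is weak-star continuous and unital, has norm one, and satisfies $T(Jf\cdot b)=f\,Tb$.

By (iii) and dominated convergence, $J(A)\subset P^\infty(\mu)$, and hence $J(\mathcal A)\subset P^\infty(\mu)$. By (ii), $T(P^\infty(\mu))\subset\mathcal A$. Since $TJ$ is the identity, $J$ is a weak-star homeomorphism of $\mathcal A$ onto $J(\mathcal A)$, and $JT$ restricts to a conditional expectation of $P^\infty(\mu)$ onto $J(\mathcal A)$.
\end{proof}

\section{The Number of Generators of a Cole Extension}

We turn to the uniform norm. In a Cole extension the measures lie on the fibers of $\pi$, so
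\begin{equation}\label{module}
T\bigl((a\circ\pi)\,b\bigr)=a\,Tb\qquad(a\in A,\ b\in B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{upper}]
The tuple $y_0=(z_1,\dots,z_n,0)$ generates $B_0=P(K)$, and it is smooth, with $F=z_{n+1}$. Apply Proposition~\ref{tower}, adjoining at each even step a square root of any transverse function. The limit algebra has dense squares and $n+1$ generators, so it is $P(Y)$ for a compact set $Y\subset\C^{n+1}$. It has no nontrivial Gleason parts and no nonzero bounded point derivations.

Let $\pi:Y\to K$ be the projection of the inverse limit. The unweighted average over the fibers of $X_j\to X_{j-1}$ sends $b_0+b_1w_j$ to $b_0$, so it maps $B_j$ into $B_{j-1}$. Composing these averages and passing to the limit gives a positive unital map $T:C(Y)\to C(K)$ that is linear over $C(K)$ and maps $P(Y)$ into $P(K)$. Linearity over $C(K)$ forces the measure representing $f\mapsto Tf(x)$ to lie on $\pi^{-1}(x)$. Thus $P(Y)$ is a Cole extension of $P(K)$.

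Finally, suppose that $c\in\wh K\setminus K$. The functions $(z_i-c_i)\circ\pi$ have no common zero on $Y$. If $\wh Y=Y$, they would generate the unit ideal of $P(Y)$. By \eqref{module}, the functions $z_i-c_i$ would then generate the unit ideal of $P(K)$, which is false since $c\in\wh K$.
\end{proof}

Theorem~\ref{lower} rests on the following lemma, which says that averaging makes common zeros stable under perturbation. The functional in its proof is a form of the Lagrange--Jacobi inversion formula.

\begin{lemma}\label{stable}
Let $B$ be a uniform algebra, let $f_1,\dots,f_n\in B$, and let $E:B\to P(\ol\D^{\,n})$ be a linear map of norm one such that
\[
E1=1,\qquad E(f_ib)=\zeta_i\,Eb\quad(b\in B,\ 1\le i\le n).
\]
Let $0<\varepsilon<1$ satisfy $(1-\varepsilon)^{-n}<2$. If $g_1,\dots,g_n\in B$ and $\|g_i-f_i\|\le\varepsilon$ for all $i$, then $g_1,\dots,g_n$ have a common zero on $\M_B$.
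\end{lemma}

\begin{proof}
Put $e_i=g_i-f_i$. For a multi-index $\beta$ and a function $h\in P(\ol\D^{\,n})$, let $[h]_\beta$ be the Taylor coefficient of $\zeta^\beta$ in $h$. Then $|[h]_\beta|\le\|h\|$, so the series
\[
\Lambda(b)=\sum_\beta(-1)^{|\beta|}\,\bigl[E(e^\beta b)\bigr]_\beta
\]
converges absolutely and defines a linear functional on $B$. We have
\[
|\Lambda(1)-1|\le(1-\varepsilon)^{-n}-1<1,
\]
so $\Lambda(1)\neq0$. Multiplication by $\zeta_i$ raises the $i$-th index of the Taylor coefficients by one. Therefore
\begin{align*}
\Lambda(f_ib)&=\sum_\beta(-1)^{|\beta|}\bigl[\zeta_iE(e^\beta b)\bigr]_\beta\\
&=-\sum_\gamma(-1)^{|\gamma|}\bigl[E(e^\gamma e_ib)\bigr]_\gamma=-\Lambda(e_ib).
\end{align*}
Thus $\Lambda(g_ib)=0$ for all $i$ and all $b\in B$. The ideal generated by $g_1,\dots,g_n$ does not contain $1$, and so it lies in a maximal ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
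After an affine change of coordinates we may assume that $\ol\D^{\,n}\subset\wh K$. Put $f_i=z_i\circ\pi\in P(Y)$. For $b\in P(Y)$, extend $Tb$ to $\wh K$, and let $Eb$ be the restriction of this extension to $\ol\D^{\,n}$. By \eqref{module}, the hypotheses of Lemma~\ref{stable} hold.

Choose a polynomial map $p:\C^k\to\C^n$ with $\|p_i-f_i\|_Y\le\varepsilon/2$ for all $i$. Applying the lemma to $p-c$, for constant vectors $c$ with $|c_i|\le\varepsilon/2$, shows that $p(\wh Y)$ contains a polydisc. If $k<n$, the image of $p$ has measure zero. Hence $k\ge n$.

Suppose that $k=n$ and that $\wh Y$ is nowhere dense. The critical points of $p$ in $\wh Y$ have a compact image of measure zero. Near every other point of $\wh Y$, the map $p$ is a homeomorphism between open sets. So $p(\wh Y)$ is a countable union of nowhere dense sets, contrary to Baire's theorem.

Finally, suppose that $P(Y)$, with $Y\subset\C^k$, is a Cole extension of $P(Q)$. For any $n$, put $f_i=\zeta_i\circ\pi$ for $i\le n$, and let $Eb$ be obtained from $Tb$ by setting $\zeta_i=0$ for $i>n$. The argument above gives $k\ge n$. Since $n$ is arbitrary, this is impossible.
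\end{proof}

\end{document}
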